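\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\mb}{\mathbf}
\newcommand{\Ord}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Forced Spectral Submanifolds and Their Backbone Curves\\ from a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breunung and Haller obtained explicit formulas for the two-dimensional spectral submanifolds (SSMs) of a harmonically forced, damped mechanical system, and for the periodic response on these manifolds. Their proof rests on an invariant manifold theorem for quasiperiodic maps and on a separate normal form result for the unforced system. Here we derive their formulas directly from the contraction mapping principle. One fixed point gives the manifold, its normal form and their dependence on the forcing amplitude. The explicit forcing terms are read off from the first iterate. We also determine the exceptional forcing frequencies at which the original non-resonance conditions do not guarantee an SSM, and show that the formulas still hold there whenever a smooth SSM exists.
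\end{abstract}

\section{Introduction}

The response of a damped structure to harmonic forcing is often dominated by one vibration mode. To predict this response, one would like to replace the equations of motion by a planar system on an invariant manifold, as proposed by Shaw and Pierre~\cite{SP}. Haller and Ponsioen~\cite{HP} single out the smoothest such manifold and call it a spectral submanifold (SSM).

Breunung and Haller~\cite{BH} make this reduction explicit under harmonic forcing. Their main result gives the SSM and its reduced dynamics (\cite[Theorem~3.1]{BH}), and from these the amplitude, phase and stability of the periodic response (\cite[Theorem~3.2]{BH}). The proof has three stages. First, the existence of the SSM and its smooth dependence on the forcing amplitude are taken from~\cite{HP}, where they are deduced from the theory of whiskers of invariant tori by Haro and de la Llave~\cite{HL}. Second, the normal form on the unforced SSM is taken from Szalai et al.~\cite{SEH}, who rely on Cabr\'e et al.~\cite{CFL1}. Third, the invariance equation is expanded in the forcing amplitude, and the resulting differential equations are solved mode by mode.

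Later derivations also import the manifold from a general theorem. Ponsioen et al.~\cite{PPH}, Jain and Haller~\cite{JH} and Li et al.~\cite{LJH} extend the third stage to higher orders and dimensions. Haller and Kasz\'as~\cite{HK} start from a linearization theorem for the period map, while Buza and Haller~\cite{BuH} start from an invariant manifold theorem for semiflows.

Jiang et al.~\cite{JPS} already add the forcing phase to the coordinates on the manifold. Vizzaccaro et al.~\cite{VGFT} go further and use the forcing $\varepsilon e^{i\Omega t}$ itself as a variable of the power series. This merges the second and third stages into one algorithm, and is the work closest to ours on the algebraic side. For the existence of the manifold, however, they too refer to~\cite{HP} and to the theory of Haro and de la Llave.

On the analytic side, contraction in a weighted $\ell^1$ norm of Taylor coefficients is a classical route to the Poincar\'e--Dulac theorem (cf.\ Ilyashenko and Yakovenko~\cite{IY} and, for time-dependent systems, Wu~\cite{Wu}). Cabr\'e et al.~\cite{CFL3} and van den Berg et al.~\cite{BMR} construct invariant manifolds by related arguments. Recently, Kogelbauer and de la Llave~\cite{KL} have used a contraction in auxiliary variables to correct finite-order approximations of resonant, unforced SSMs.

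In summary, the available proofs of the forced-response formulas attach a coefficient calculation to a much longer existence theory. In the present work, we show that one short argument does both jobs. We borrow the forcing variable from~\cite{VGFT} and the norm from the Poincar\'e--Dulac theory. We then encode the manifold and its reduced dynamics in a single series, whose non-resonant terms give the former and whose resonant terms give the latter. The invariance equation becomes a contraction for this series, started from zero. No periodic orbit, Floquet bundle, unforced SSM or approximate solution has to be found beforehand, and no theorem on parameter dependence is needed.

After fixing the notation (section~2), we give the complete proof of both theorems in the power series setting of~\cite{BH} (section~3). We then recover the backbone curve (section~4) and discuss two examples (section~5). The Appendix, which this proof does not use, adds uniqueness and treats non-analytic systems and exceptional frequencies. No invariant manifold or normal form theorem is invoked anywhere.

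\section{Set-up}

As in~\cite{BH}, we study the $N$-degree-of-freedom system
\begin{equation}
\mb M\ddot{\mb q}+(\mb C+\mb G)\dot{\mb q}+(\mb K+\mb N)\mb q+\mb f_{nlin}(\mb q,\dot{\mb q})=\varepsilon\,\mb f\cos\Omega t,
\qquad \Omega>0,\quad 0\le\varepsilon\ll1,
\label{eq:mech}
\end{equation}
with a positive definite mass matrix $\mb M$ and a nonlinearity of at least second order. In the variables $\mb x=(\mb q,\dot{\mb q})$ and $\phi=\Omega t$, it reads
\begin{equation}
\dot{\mb x}=\mb A\mb x+\mb F(\mb x)+\varepsilon\mb g\,(e^{i\phi}+e^{-i\phi}),\qquad
\mb F=\begin{pmatrix}\mb 0\\-\mb M^{-1}\mb f_{nlin}\end{pmatrix},\qquad
\mb g=\frac12\begin{pmatrix}\mb 0\\ \mb M^{-1}\mb f\end{pmatrix}.
\label{eq:sys}
\end{equation}
Breunung and Haller specify no smoothness class, but expand all quantities in infinite power series. We therefore take $\mb F$ to be analytic, and remove this assumption in Proposition~\ref{prop:extra}.

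The matrix $\mb A$ is assumed semisimple, with eigenvalues and eigenvectors satisfying
\[
\Re\lambda_j<0<\Im\lambda_j,\qquad \lambda_{j+N}=\bar\lambda_j,\qquad \mb v_{j+N}=\bar{\mb v}_j,\qquad j=1,\dots,N.
\]
We let $\mb\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_{2N})$ and $\mb V=[\mb v_1,\dots,\mb v_{2N}]$, and write $\mb t_j$ for the $j$-th row of $\mb V^{-1}$. We fix a mode $l\le N$ and abbreviate $\lambda=\lambda_l$ and $\mb v=\mb v_l$. The indices $j\ne l,l+N$ are called \emph{outer}. The real subspace spanned by $\mb v,\bar{\mb v}$ is $E_l$, and that spanned by the outer eigenvectors is $E'$.

\begin{definition}
A \emph{$C^r$ continuation} of $E_l$ is a family of locally invariant manifolds of~\eqref{eq:sys} of the form
\[
\mb x=\mb v y+\bar{\mb v}\bar y+\mb H(y,\phi,\varepsilon),\qquad \mb H\in E',
\]
defined for small $y\in\mathbb C$ and small $\varepsilon$. Here $\mb H$ is of class $C^r$ and $2\pi$-periodic in $\phi$, and $\mb H$ and $D_y\mb H$ vanish at $(y,\varepsilon)=(0,0)$. The \emph{spectral submanifold} $W(E_l)$ is the continuation that is smoother than all others.
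\end{definition}

A parameterization $\mb x=\mb W(z,\phi,\varepsilon)$, $z\in\mathbb C$, describes an invariant manifold with reduced dynamics $\dot z=R(z,\phi,\varepsilon)$ when
\begin{equation}
R\,\partial_z\mb W+\bar R\,\partial_{\bar z}\mb W+\Omega\,\partial_\phi\mb W
=\mb A\mb W+\mb F(\mb W)+\varepsilon\mb g\,(e^{i\phi}+e^{-i\phi}).
\label{eq:inv}
\end{equation}
The vector $\mb R$ of~\cite{BH} is $(R,\bar R)$ in this notation.

Let $\lambda_{min}$ be an eigenvalue with the smallest real part, and let $\Sigma$ be the integer part of $\Re\lambda_{min}/\Re\lambda$. Throughout, we assume the non-resonance condition
\begin{equation}
m\Re\lambda\ne\Re\lambda_j,\qquad 2\le m\le\Sigma,\quad j\text{ outer}.
\label{eq:nonres}
\end{equation}
Since $(\Sigma+1)\Re\lambda<\Re\lambda_{min}$, it then holds for all integers $m\ge2$.

Finally, we call $\Omega$ \emph{exceptional} if $\lambda_j-\lambda\in i\Omega\mathbb Z$ for some outer $j$. This requires a second mode with exactly the same decay rate as mode $l$. At such a frequency, the hypotheses of~\cite{BH} can hold although no continuation exists (section~\ref{sec:counter}). Besides~\eqref{eq:nonres}, those hypotheses include $m\lambda+n\bar\lambda\not\approx\lambda_j$ for outer $j$ and $1\le m+n\le\Sigma$. This makes the exceptional frequencies isolated, but we will not need it.

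\section{Spectral submanifolds under harmonic forcing}

\subsection{Parameterization and reduced dynamics}

The spectrum enters the proof only through the divisors
\begin{equation}
d=m\lambda+n\bar\lambda+ik\Omega-\lambda_j,\qquad m,n\in\mathbb N_0,\quad k\in\mathbb Z,\quad 1\le j\le 2N.
\label{eq:div}
\end{equation}

\begin{lemma}\label{lem:div}
Under condition~\eqref{eq:nonres}, the following hold:
\begin{enumerate}[(i)]
\item If $d=0$, then $m+n=1$. If, in addition, $j$ is outer, then $\Omega$ is exceptional.
\item There is a constant $c>0$ such that $|d|\ge c\,(1+m+n)$ for every nonzero divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Re d=(m+n)\Re\lambda-\Re\lambda_j$. By~\eqref{eq:nonres} and $\Re\lambda_j<0$, this vanishes only if $m+n=1$. For outer $j$, the equation $d=0$ or its conjugate then says that $\Omega$ is exceptional. The same formula for $\Re d$ gives (ii) for large $m+n$. For each of the finitely many remaining triples $(j,m,n)$, the divisors form an arithmetic progression in $k$, whose nonzero members stay away from zero.
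\end{proof}

Let $\mb S^+$ and $\mb S^-$ be the identity matrix with its $l$-th and its $(l+N)$-th diagonal entry, respectively, set to zero. We can now state the main result (cf.~\cite[Theorem~3.1]{BH}).

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:nonres} and let $u=\varepsilon e^{i\phi}$. There are convergent power series $\mb W\in\mathbb R^{2N}$ and $R\in\mathbb C$ in $(z,\bar z,u,\bar u)$ with the following properties:
\begin{enumerate}[(i)]
\item If $\Omega$ is not exceptional, then~\eqref{eq:inv} holds exactly, and $\mb W$ parameterizes an analytic continuation of $E_l$. If $\Omega$ is exceptional, then~\eqref{eq:inv} holds up to an error $\Ord(\varepsilon|z|)$.
\item For every $M\ge1$, under the scaling $z=\Ord(\mu)$, $\varepsilon=\mu^{2M+2}$, we have
\begin{subequations}\label{eq:exp}
\begin{align}
\mb W&=\mb W_0(z)+\mu^{2M+2}\,\mb w_1^{\mb 0}(\phi)+\Ord(\mu^{2M+3}),\\
R&=\lambda z+\sum_{m=1}^M\beta_mz^{m+1}\bar z^m+\mu^{2M+2}\,r_ce^{i\phi}+\Ord(\mu^{2M+3}).
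\label{eq:expR}
\end{align}
\end{subequations}
The unforced parameterization $\mb W_0$ and the constants $\beta_m$ are independent of $\Omega$ and $\mb f$, and
\begin{equation}
\begin{split}
\mb w_1^{\mb 0}&=\mb V\mb S^+(i\Omega\mb I-\mb\Lambda)^{-1}\mb V^{-1}\mb g\,e^{i\phi}
+\mb V\mb S^-(-i\Omega\mb I-\mb\Lambda)^{-1}\mb V^{-1}\mb g\,e^{-i\phi},\\
r_c&=\mb t_l\,\mb g .
\end{split}
\label{eq:coef}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The fixed point equation.} We let
\[
\mb W=\mb vz+\bar{\mb v}\bar z+\mb w,\qquad R=\lambda z+s,\qquad
L=\lambda z\partial_z+\bar\lambda\bar z\partial_{\bar z}+i\Omega(u\partial_u-\bar u\partial_{\bar u}).
\]
Since $\partial_\phi=i(u\partial_u-\bar u\partial_{\bar u})$ and $\mb A\mb v=\lambda\mb v$, equation~\eqref{eq:inv} becomes
\begin{equation}
(L-\mb A)\mb w+\mb vs+\bar{\mb v}\bar s
=\mb g(u+\bar u)+\mb F(\mb vz+\bar{\mb v}\bar z+\mb w)-s\,\partial_z\mb w-\bar s\,\partial_{\bar z}\mb w .
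\label{eq:key}
\end{equation}
Any $\mathbb R^{2N}$-valued power series $\mb h$ is a sum of terms $h_{jmnpq}\,\mb v_j\,z^m\bar z^nu^p\bar u^q$. The operator $L-\mb A$ multiplies such a term by the divisor~\eqref{eq:div} with $k=p-q$. We call the term \emph{resonant} if
\[
d=0,\qquad\text{or}\quad j=l\ \text{ and }\ m-n+k=1,\qquad\text{or}\quad j=l+N\ \text{ and }\ m-n+k=-1.
\]
Complex conjugation preserves this property. We now express both unknowns linearly through $\mb h$:
\begin{itemize}
\item $\mb w$ is the sum of the non-resonant terms of $\mb h$, each divided by its divisor;
\item $\mb vs$ is the sum of the resonant terms of $\mb h$ with $j=l$.
\end{itemize}
Then $\mb w$ is real, and the left-hand side of~\eqref{eq:key} equals $\mb h-\mb e$, where $\mb e$ is the sum of the resonant terms with outer $j$. Denote the right-hand side by $\mathcal T(\mb h)$. A fixed point $\mb h=\mathcal T(\mb h)$ solves~\eqref{eq:inv} up to the error $\mb e$.

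\emph{The contraction.} For small $\delta>0$, we use the norm
\[
\|\mb h\|=\sum|h_{jmnpq}|\,\delta^{\,m+n+2p+2q}
\]
and its analogue for scalar series. The norm of a product is at most the product of the norms. Let $\mathcal H$ be the Banach space of $\mathbb R^{2N}$-valued series of finite norm in which the monomials $1$, $z$ and $\bar z$ do not occur. By Lemma~\ref{lem:div}(ii), the divisor absorbs the factor $m$ or $n$ produced by differentiation. Hence
\begin{equation}
\|s\|\le\|\mb h\|,\qquad \|\mb w\|\le\frac{\|\mb h\|}{c},\qquad
\|\partial_z\mb w\|+\|\partial_{\bar z}\mb w\|\le\frac{\|\mb h\|}{c\,\delta}.
\label{eq:bounds}
\end{equation}
Consider the ball $\|\mb h\|\le\delta^{3/2}$ in $\mathcal H$. On this ball, the argument of $\mb F$ in~\eqref{eq:key} has norm at most $3\delta$. On such arguments, a monomial of degree $\nu$ has Lipschitz constant at most $\nu(3\delta)^{\nu-1}$. The convergent series $\mb F$ starts at degree two, and so has Lipschitz constant $\Ord(\delta)$. The last two terms of~\eqref{eq:key} are bilinear in $(s,\mb w)$, and so have Lipschitz constant $\Ord(\delta^{3/2}/\delta)$ by~\eqref{eq:bounds}. Therefore
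\[
\operatorname{Lip}\mathcal T=\Ord(\delta^{1/2}),\qquad \|\mathcal T(\mb 0)\|=\Ord(\delta^2),\qquad\text{and hence}\qquad \|\mathcal T(\mb h)\|=\Ord(\delta^2).
\]
None of $\mb w$, $s$, $\partial_z\mb w$, $\partial_{\bar z}\mb w$ has a constant term, so that
\begin{equation}
\mathcal T(\mb h)=\mb g(u+\bar u)+\text{terms with } m+n+p+q\ge2 .
\label{eq:linear}
\end{equation}
In particular, $\mathcal T(\mb h)\in\mathcal H$. For small $\delta$, therefore, $\mathcal T$ is a contraction of the ball into itself and has a fixed point $\mb h$. The resulting series $\mb W$ and $R$ converge, and may be differentiated termwise, for $|z|<\delta$ and $|u|<\delta^2$.

\emph{Statement (i).} By Lemma~\ref{lem:div}(i), we have $\mb e=\mb 0$ unless $\Omega$ is exceptional. In any case, the terms of $\mb e$ have $m+n=1$, and hence $p+q\ge1$ because $\mb h\in\mathcal H$. This gives $\mb e=\Ord(\varepsilon|z|)$. Since $\mb w=\Ord(|z|^2+\varepsilon)$, the equation $y=\mb t_l\mb W=z+\mb t_l\mb w$ can be solved for $z$. The image of $\mb W$ is thus an analytic graph over $E_l$, tangent to $E_l$ at the origin for $\varepsilon=0$.

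\emph{Statement (ii).} The terms free of $u,\bar u$ define $\mb W_0$ and the unforced part of $R$. They do not depend on $\Omega$ or $\mb g$, because this is true for each iterate $\mathcal T^\nu(\mb 0)$. They have $m+n\ge2$ and hence $d\ne0$, so only those with $m=n+1$ enter $s$. This gives the sum in~\eqref{eq:expR}, with remainder $\Ord(|z|^{2M+3})$.

By~\eqref{eq:linear}, the linear part of $\mb h$ is $\sum_j(\mb t_j\mb g)\,\mb v_j(u+\bar u)$. Its only resonant terms are those in $\mb v_lu$ and $\mb v_{l+N}\bar u$. It therefore contributes $(\mb t_l\mb g)\,u$ to $s$, and
\[
\sum_{j\ne l}\frac{\mb t_j\mb g}{i\Omega-\lambda_j}\,\mb v_j\,u+\sum_{j\ne l+N}\frac{\mb t_j\mb g}{-i\Omega-\lambda_j}\,\mb v_j\,\bar u
\]
to $\mb w$. These are the formulas~\eqref{eq:coef}. All other terms add up to $\Ord(\varepsilon|z|+\varepsilon^2)=\Ord(\mu^{2M+3})$.
\end{proof}

\begin{remark}\label{rmk:norm}
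Replacing $\mb v$ by $e^{i\theta}\mb v$ multiplies $\mb t_l$, and hence $r_c$, by $e^{-i\theta}$. We may therefore assume $r_c=ir$ with $r\ge0$. The forcing term of $(R,\bar R)$ is then $\varepsilon r_c(e^{i\phi},-e^{-i\phi})$, as written in~\cite{BH}.
\end{remark}

No continuation can be smoother than the analytic one in Theorem~\ref{thm:main}(i). The next result confirms that it is strictly smoother than all others, and so is the SSM. It also carries the formulas over to non-analytic systems and to exceptional frequencies.

\begin{proposition}\label{prop:extra}
Under condition~\eqref{eq:nonres}, the following hold:
\begin{enumerate}[(i)]
\item If $\mb F\in C^{2M+3}$, then for any $\Omega$, every $C^{2M+3}$ continuation of $E_l$ has a parameterization and reduced dynamics of the form~\eqref{eq:exp}--\eqref{eq:coef}.
\item If $\mb F\in C^{\Sigma+1}$ and $\Omega$ is not exceptional, then any two $C^{\Sigma+1}$ continuations coincide for small $y$ and $\varepsilon$.
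\item If $\mb F\in C^\infty$ and $\Omega$ is not exceptional, then a $C^\infty$ continuation exists.
\end{enumerate}
\end{proposition}

\begin{proof}
All three statements follow from the equation satisfied by the difference of two graphs over $E_l$. The details are in Appendix~\ref{app}.
\end{proof}

\subsection{Forced response}

We normalize $r_c=ir$ as in Remark~\ref{rmk:norm}, and define
\[
a(\rho)=\Re(\lambda)\rho+\sum_{m=1}^M\Re(\beta_m)\rho^{2m+1},\qquad
b(\rho)=\Im(\lambda)+\sum_{m=1}^M\Im(\beta_m)\rho^{2m}.
\]
As in~\cite{BH}, we compute the response from~\eqref{eq:expR} without its error term, that is, from
\begin{equation}
\dot z=\Big(\frac{a(\rho)}{\rho}+ib(\rho)\Big)z+i\varepsilon r\,e^{i\Omega t},\qquad \rho=|z|.
\label{eq:red}
\end{equation}
A \emph{response of amplitude $\rho$} is a solution of~\eqref{eq:red} with $|z(t)|\equiv\rho$. With $T=2\pi/\Omega$, we have the following result (cf.~\cite[Theorem~3.2]{BH}).

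\begin{theorem}\label{thm:resp}
Let $\varepsilon r>0$. Every response is $T$-periodic and has the form $z=\rho e^{i(\Omega t+\psi)}$ with constant $\psi$. Conversely, in any disc $|z|<\rho_*$ on which $a'+a/\rho<0$, every $T$-periodic solution of~\eqref{eq:red} is a response. Furthermore:
\begin{enumerate}[(i)]
\item Amplitude: a response of amplitude $\rho>0$ exists if and only if
\begin{equation}
f(\rho,\Omega):=a(\rho)^2+[b(\rho)-\Omega]^2\rho^2-\varepsilon^2r^2=0.
\label{eq:amp}
\end{equation}
\item Phase: if $a(\rho)\le0$, then
\[
\psi=\arccos\frac{[\Omega-b(\rho)]\rho}{\varepsilon r}.
\]
If $a(\rho)>0$, then $\psi$ is the negative of this value.
\item Stability: the Floquet exponents of the response are the eigenvalues of
\[
\mb J(\rho)=\begin{bmatrix}a'(\rho)&[\Omega-b(\rho)]\rho\\[2pt] b'(\rho)-[\Omega-b(\rho)]/\rho&a(\rho)/\rho\end{bmatrix}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
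We use the rotating frame of~\cite{BH}. For $\zeta=ze^{-i\Omega t}=\rho e^{i\psi}$, equation~\eqref{eq:red} is autonomous:
\begin{equation}
\dot\rho=a(\rho)+\varepsilon r\sin\psi,\qquad \dot\psi=b(\rho)-\Omega+\frac{\varepsilon r}{\rho}\cos\psi .
\label{eq:polar}
\end{equation}
Note that $z\equiv0$ is not a solution. If $\rho$ is constant, then so is $\sin\psi$, and hence $\psi$. The responses are thus the equilibria of~\eqref{eq:polar}, which are given by
\begin{equation}
\varepsilon r\,e^{i\psi}=[\Omega-b(\rho)]\rho-i\,a(\rho).
\label{eq:eq}
\end{equation}
The modulus of~\eqref{eq:eq} gives (i), and its argument gives (ii). Inserting~\eqref{eq:eq} in the Jacobian of~\eqref{eq:polar} gives (iii). Finally, a $T$-periodic $z$ yields a periodic $\zeta$. The vector field for $\zeta$ has divergence $a'+a/\rho$, so in the stated disc $\zeta$ is constant by Bendixson's criterion.
\end{proof}

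\section{Backbone curve}

The backbone curve of~\cite{BH} joins the peaks of the response curves. By Theorem~\ref{thm:main}, the quantities $a$, $b$ and $r$ do not depend on $\Omega$. At a peak of a differentiable branch $\rho(\Omega)$ of~\eqref{eq:amp}, we therefore have $0=\partial_\Omega f=2[\Omega-b(\rho)]\rho^2$, or
\begin{equation}
\Omega_{max}=\Im(\lambda)+\sum_{m=1}^M\Im(\beta_m)\rho_{max}^{2m}.
\label{eq:bb}
\end{equation}
This curve is independent of the forcing. On it, equation~\eqref{eq:eq} reduces to $\varepsilon re^{i\psi}=-ia(\rho_{max})$. Wherever $a<0$, the peak thus lies at $a(\rho_{max})=-\varepsilon r$ and has the phase shift $\psi=\pi/2$, in agreement with~\cite{BH}.

\section{Examples}

\subsection{The cubic coefficient}

The fixed point equation also yields the constants $\beta_m$. Write $\mb F(\mb x)=\mb F_2(\mb x,\mb x)+\mb F_3(\mb x,\mb x,\mb x)+\dots$ with symmetric multilinear maps, and set $u=0$. No quadratic term is then resonant, so the coefficients of $z^2$ and $z\bar z$ in $\mb w$ are
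\[
\mb w_{20}=(2\lambda\mb I-\mb A)^{-1}\mb F_2(\mb v,\mb v),\qquad
\mb w_{11}=2\big((\lambda+\bar\lambda)\mb I-\mb A\big)^{-1}\mb F_2(\mb v,\bar{\mb v}).
\]
The coefficient of $\mb vz^2\bar z$ in $\mathcal T(\mb h)$ is the constant computed by Szalai et al.~\cite{SEH}:
\[
\beta_1=\mb t_l\big[3\mb F_3(\mb v,\mb v,\bar{\mb v})+2\mb F_2(\mb v,\mb w_{11})+2\mb F_2(\bar{\mb v},\mb w_{20})\big].
\]
For a Duffing oscillator with unit mass and $f_{nlin}=\kappa q^3$, let $\omega=\Im\lambda$ and $\mb v=(1,\lambda)$. Then $\mb t_l=(-\bar\lambda,1)/(2i\omega)$ and $\beta_1=3i\kappa/(2\omega)$. In terms of the leading-order displacement amplitude $\hat q=2\rho$, formula~\eqref{eq:bb} with $M=1$ is the classical relation $\Omega=\omega+3\kappa\hat q^2/(8\omega)$.

\subsection{An exceptional frequency}\label{sec:counter}

The distinction made in Theorem~\ref{thm:main}(i) cannot be avoided. For $\alpha>0$, consider
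\[
\ddot q_1+2\alpha\dot q_1+(1+\alpha^2)q_1=\varepsilon\cos t,\qquad
\ddot q_2+2\alpha\dot q_2+(4+\alpha^2)q_2=q_1^2 .
\]
Here $\lambda_1=-\alpha+i$, $\lambda_2=-\alpha+2i$ and $\Sigma=1$. Both non-resonance conditions of~\cite{BH} hold for $l=1$, but $\Omega=1$ is exceptional.

The first equation has a periodic solution $q_1=\varepsilon C\cos(t-t_0)$ with $C\ne0$. Consider its variation $\xi_1=e^{-\alpha t}\cos t$. Any accompanying variation $\xi_2=e^{-\alpha t}\chi(t)$ of $q_2$ satisfies
\[
\ddot\chi+4\chi=\varepsilon C\,[\cos(2t-t_0)+\cos t_0],
\]
so $\chi$ is unbounded for $\varepsilon>0$. On a $C^1$ continuation of $E_1$, however, $\xi_2$ would be a linear function of $(\xi_1,\dot\xi_1)$ with continuous periodic coefficients, and $\chi$ would be bounded. Hence this system has no SSM over $E_1$.

\section{Conclusion}

We have derived the forced SSM of Breunung and Haller~\cite{BH} from one estimate on divisors and one contraction. Because the forcing is a variable of the power series, the convergence of this series gives both the manifold and the error estimates. Because the resonant terms are assigned to the reduced dynamics within the contraction, no separate normal form calculation is required.

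As in~\cite{BH}, the results are local, and the constants in the error terms depend on the spectrum and on $\Omega$. We make no claim of uniformity in the limit of vanishing damping.

\appendix
\section{Derivations for Proposition~\ref{prop:extra}}\label{app}

With $\mb x=\mb vy+\bar{\mb v}\bar y+\eta$ and $\eta\in E'$, we write~\eqref{eq:sys} as $\dot y=P(y,\eta)$, $\dot\eta=Q(y,\eta)$. We suppress the arguments $\phi$ and $\varepsilon$, and write $\mb A$ also for its restriction to $E'$. A graph $\eta=\mb H$ is invariant exactly when its residual
\[
\mathcal E(\mb H)=\Omega\,\partial_\phi\mb H+D_y\mb H\,P(y,\mb H)-Q(y,\mb H)
\]
vanishes. For two graphs $\mb H_1$ and $\mb H_2=\mb H_1+\Delta$, subtraction gives
\begin{equation}
\begin{split}
\mathcal E(\mb H_2)-\mathcal E(\mb H_1)&=\Omega\,\partial_\phi\Delta+D_y\Delta\,P(y,\mb H_2)-\mb B(y,\Delta)\Delta,\\
\mb B(y,\Delta)&=\int_0^1(\partial_\eta Q-D_y\mb H_1\,\partial_\eta P)(y,\mb H_1+\tau\Delta)\,d\tau .
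\end{split}
\label{eq:diff}
\end{equation}
For $\varepsilon=0$ and graphs tangent to $E_l$, we have $P=\lambda y+\Ord(|y|^2)$ and $\mb B=\mb A+\Ord(|y|)$. The leading part of~\eqref{eq:diff} is then
\[
\mathcal L\Delta=\Omega\,\partial_\phi\Delta+D_y\Delta\,(\lambda y)-\mb A\Delta .
\]
The operator $\mathcal L$ multiplies $\mb v_jy^m\bar y^ne^{ik\phi}$ by the divisor~\eqref{eq:div}. By Lemma~\ref{lem:div}(i), it is injective on homogeneous polynomials in $y$ of any degree $\nu\ne1$ with $C^1$ periodic coefficients in $E'$. If $\Omega$ is not exceptional, this also holds for $\nu=1$.

\subsection{Expansion of an arbitrary continuation}

Let $\sigma=|z|^{2M+3}+\varepsilon|z|+\varepsilon^2$, which is $\Ord(\mu^{2M+3})$ under the scaling. We apply Theorem~\ref{thm:main} with $\mb F$ replaced by its Taylor polynomial of degree $2M+2$. The resulting pair $(\mb W,R)$ solves~\eqref{eq:inv} for the original $\mb F$ up to $\Ord(\sigma)$. Since $y=\mb t_l\mb W=z+\Ord(|z|^2+\varepsilon)$, the order of $\sigma$ is unchanged when $z$ is replaced by $y$. The image of $\mb W$ is therefore a graph $\mb H_1$ with $\mathcal E(\mb H_1)=\Ord(\sigma)$. Let $\mb H_2=\mb H_1+\Delta$ be the given continuation.

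At $\varepsilon=0$, tangency gives $\Delta=\Ord(|y|^2)$. By~\eqref{eq:diff}, a lowest nonzero Taylor term of $\Delta$ of degree $2\le\nu\le2M+2$ would lie in the kernel of $\mathcal L$. Hence $\Delta(y,\phi,0)=\Ord(|y|^{2M+3})$. At $y=0$, both $D_y\Delta$ and $P$ are $\Ord(\varepsilon)$. The terms of order $\varepsilon$ in~\eqref{eq:diff} then show that $\partial_\varepsilon\Delta(0,\phi,0)$ lies in the kernel of $\mathcal L$ in degree zero, and so vanishes. Together, these facts give $\Delta=\Ord(\sigma)$.

We parameterize the continuation by $\mb W+\Delta(\mb t_l\mb W)=\mb W+\Ord(\sigma)$. This leaves the relation between $y$ and $z$ unchanged, and alters $\dot y$ by $P(y,\mb H_2)-P(y,\mb H_1)=\Ord(\sigma)$. The reduced dynamics is therefore $\dot z=R+\Ord(\sigma)$, which proves (i).

\subsection{Uniqueness}

We use the comparison of decay rates familiar from~\cite{CFL1}. Let $\mb H_1$ and $\mb H_2$ be $C^{\Sigma+1}$ continuations, so that the left-hand side of~\eqref{eq:diff} is zero. Choose $\kappa>0$ with $(\Sigma+1)(\Re\lambda+\kappa)<\Re\lambda_{min}-\kappa$. On a small disc, and for small $\varepsilon$, the equation $\dot y=P(y,\mb H_2)$ maps the disc into itself and contracts distances at least as fast as $e^{(\Re\lambda+\kappa)t}$. It thus has a $T$-periodic solution $y_*(t)$, which tends to zero with $\varepsilon$. We may also assume $|\mb B-\mb A|<\kappa$ in the Euclidean norm of the eigenbasis.

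Suppose that the Taylor expansion of $\Delta$ in $\xi=y-y_*(t)$ has a lowest nonzero term $\Delta_\nu(\xi,t)$ of degree $\nu\le\Sigma$. By~\eqref{eq:diff}, this term is a $T$-periodic solution of
\[
\partial_t\Delta_\nu+D_\xi\Delta_\nu\,J(t)\xi-\mb B_*(t)\Delta_\nu=0,
\]
where $J$ and $\mb B_*$ are the values of $D_y[P(y,\mb H_2)]$ and $\mb B$ along $y_*$. As $\varepsilon\to0$, this finite-dimensional linear system tends to $\mathcal L\Delta_\nu=0$, which has no Floquet multiplier equal to one. For small $\varepsilon$ it therefore has no nonzero $T$-periodic solution, a contradiction.

Thus $\Delta=\Ord(|y-y_*|^{\Sigma+1})$, and $\Delta$ is $\Ord(e^{(\Sigma+1)(\Re\lambda+\kappa)t})$ along every trajectory in the disc. Along the same trajectory, \eqref{eq:diff} reads $\dot\Delta=\mb B\Delta$, so that $|\Delta(t)|\ge e^{(\Re\lambda_{min}-\kappa)t}|\Delta(0)|$. By the choice of $\kappa$, we obtain $\Delta(0)=0$, which proves (ii).

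\subsection{Existence for non-analytic nonlinearities}

When $\mb F$ has no convergent Taylor series, we correct a polynomial graph, as in~\cite{CFL1}, and use Irwin's method~\cite{Irwin} for the correction. Since the eigenvalues of the linear period map lie inside the unit circle, the origin continues to a $T$-periodic solution of~\eqref{eq:sys} that is smooth in $\varepsilon$. We shift this solution to the origin, so that $P$ and $Q$ vanish at $(y,\eta)=(0,0)$.

We first seek a polynomial $\mb H_1$ in $y$, with terms of degrees $1,\dots,\Sigma$ and $C^1$ periodic coefficients, such that $\mathcal E(\mb H_1)=\Ord(|y|^{\Sigma+1})$. For $\varepsilon=0$, Theorem~\ref{thm:main}, applied to the Taylor polynomial of $\mb F$ of degree $\Sigma+1$, provides one. By~\eqref{eq:diff}, the linearization of this problem is triangular with respect to the degree, with diagonal blocks $\mathcal L$. Each block is a linear ordinary differential operator without periodic kernel, and so is invertible from $C^1$ to $C^0$ periodic coefficients. The implicit function theorem gives $\mb H_1$ for small $\varepsilon$. Its coefficients solve a smooth differential equation in $\phi$, and hence are smooth in $(\phi,\varepsilon)$.

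The deviation $\theta=\eta-\mb H_1$ satisfies $\dot\theta=\mb B(y,\theta)\theta-\mathcal E(\mb H_1)$. Choose $0<\alpha<|\Re\lambda|$ with $\gamma:=(\Sigma+1)\alpha>|\Re\lambda_{min}|$. For continuous functions on $t\ge0$ with finite norm $\sup e^{\alpha t}|y|+\sup e^{\gamma t}|\theta|$, and with $\phi=\phi_0+\Omega t$, consider
\begin{align*}
y(t)&=e^{\lambda t}y_0+\int_0^te^{\lambda(t-\tau)}\big[P(y,\mb H_1+\theta)-\lambda y\big]\,d\tau,\\
\theta(t)&=-\int_t^\infty e^{\mb A(t-\tau)}\big[(\mb B-\mb A)\theta-\mathcal E(\mb H_1)\big]\,d\tau .
\end{align*}
By the choice of $\alpha$ and $\gamma$, the two integral operators are bounded for the weights $e^{\alpha t}$ and $e^{\gamma t}$, respectively. By Taylor's formula, the first bracket is a combination of $y$, $\bar y$ and $\theta$, and the second is a combination of $\theta$ and the monomials $y^m\bar y^n$ with $m+n=\Sigma+1$. The coefficients are smooth functions of $(y,\theta,\phi,\varepsilon)$, periodic in $\phi$, and substitution into such functions is smooth in the supremum norm. The right-hand sides are therefore smooth maps into the weighted space. Their derivative with respect to $(y,\theta)$ vanishes at $(y,\theta,\varepsilon)=0$.

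The implicit function theorem now gives a unique small solution, smooth in $(y_0,\phi_0,\varepsilon)$, on a neighborhood that is uniform in $\phi_0$ by periodicity. Forward time shifts of this solution are again small solutions. By uniqueness, the smooth graph $\mb H(y_0,\phi_0,\varepsilon)=\mb H_1+\theta(0)$ is invariant. At $(y_0,\varepsilon)=(0,0)$, both $\theta$ and $D_{y_0}\theta$ vanish. Undoing the shift yields a $C^\infty$ continuation of $E_l$, which proves (iii).

\end{document}
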